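\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\BRW}{\mathrm{BRW}}
\newcommand{\mi}{m_{\mathbf i}}
\newcommand{\mn}{m_{\mathbf n}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{Interacting growth processes and asymptotic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider truncated and competing branching random walks (BRWs) on Cayley graphs. M\"uller proved that an invasive BRW leaves room for every supercritical competitor if its mean offspring $m$ is below the inverse spectral radius. We show that the optimal condition is $m\le e^h$, where $h$ is an asymptotic cross entropy of the two walks. For species with the same step law, we find the critical curve on all groups with subexponential rapid decay, show that the resulting formula fails on a metabelian group, and characterize exponential growth by coexistence. We also prove that truncated BRWs with large capacity survive without any symmetry assumption.
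\end{abstract}

\section{Introduction}

This paper concerns the two systems of interacting branching random walks (BRWs) studied by M\"uller \cite{M}. In the first, $\BRW_N$, a site can carry at most $N$ particles. M\"uller showed that $\BRW_N$ survives for large $N$ if the steps are symmetric. Theorem~\ref{T1} proves this for every irreducible walk on an infinite finitely generated group.

In the second system, an invasive BRW kills each particle of a noninvasive BRW that it meets. Let $\mi$ be the mean offspring and $\rho$ the spectral radius of the invasive species. M\"uller proved that the two species can coexist if $\mi\rho<1$, however slowly the noninvasive one grows. Work of Hutchcroft \cite{H} covers $\mi\rho=1$. Our main result, Theorem~\ref{T2}, gives the optimal condition. It involves an entropy in place of the spectral radius, and on every nonamenable group it reaches into the regime $\mi\rho>1$. Theorems~\ref{T3} and~\ref{T4} describe how coexistence depends on both growth rates.

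The proofs for the competing model have two ingredients. A BRW contains a line of descent that imitates a given random path, provided the relative entropy of that path is below the exponential growth rate of the population. Conversely, an invasive BRW that survives strongly can accumulate near the origin, follow the trails of its competitor, and make up the delay through shortcuts.

\subsection{Motivation}
The arguments of \cite{M,H} keep the two species apart by controlling all sites that they ever visit. They cannot apply when $\mi\rho>1$, since the invasive species then visits every site. It may nevertheless leave most of the relevant sites empty at any given time, and entropy is the natural measure of this.

Following Benjamini \cite{B}, M\"uller asked whether coexistence of two strongly surviving species depends on hyperbolicity of the group \cite[Remark 1.4]{M}. We find that the dividing lines are instead positive entropy and exponential growth. For competition between BRWs on $\Z^d$ under other rules, see \cite{DV,GJ}.

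\subsection{Structure of the paper}
The remainder of this section defines the models and states the results. Section~\ref{S2} gives criteria for and against coexistence. Theorem~\ref{T1} is proved in Section~\ref{S3}, Theorem~\ref{T2} in Section~\ref{S4}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{S5}.

\subsection{Branching random walks}
Let $\Gamma$ be an infinite finitely generated group with identity $o$. A BRW is specified by an offspring law $\mu=(\mu_k)$ with mean $m$ and a step law $q$ on $\Gamma$. It starts from one particle. In each unit of time every particle is replaced by a $\mu$-distributed number of children, and each child of a particle at $x$ is placed at $xs$ with probability $q(s)$. All these choices are independent.

Write $q_n$ for the $n$-fold convolution of $q$. Starting from $o$, the expected number of particles at $x$ at time $n$ is $m^nq_n(x)$. The spectral radius is $\rho(q)=\limsup q_n(o)^{1/n}$. A supercritical irreducible BRW \emph{survives strongly}, that is, returns to $o$ infinitely often with positive probability, exactly when $m\rho(q)>1$.

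For the competing model we use the hypotheses of \cite{M}, with finite variance in place of bounded offspring.

\begin{ass}\label{A}
Each offspring law has mean greater than $1$, finite variance and $\mu_1>0$. Each step law is symmetric with support $S$, a fixed finite generating set containing $o$.
\end{ass}

Let $|x|$ be the word length, $B_n$ the ball of radius $n$ around $o$, and $v=\lim\frac1n\log|B_n|$. Under Assumption~\ref{A}, $q_n$ has support $B_n$, $\|q_n\|_2\le\rho(q)^n$ and $q_n(o)^{1/n}\to\rho(q)$. By Kesten's theorem, $\rho(q)=1$ if and only if $\Gamma$ is amenable; see \cite{W}.

\subsection{Truncated branching random walk}
As in \cite{Z}, the process $\BRW_N$ evolves like a BRW, except that after each step any site with more than $N$ particles keeps only $N$ of them. Deleted particles have no offspring.

\begin{teo}\label{T1}
Let $q$ be any probability measure whose support generates $\Gamma$ as a semigroup, and let $\mu$ have mean $m\in(1,\infty]$. Then $\BRW_N$ survives with positive probability for all sufficiently large $N$.
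\end{teo}

\begin{rem}
For symmetric $q$ this is \cite[Theorem 1.1]{M}, whose proof by invariant percolation needs reversibility. Zucca \cite{Z} treated the strongly surviving case, homogeneous trees and certain walks with drift on $\Z^d$. See \cite{BZ} for continuous time.
\end{rem}

\subsection{Competing branching random walks}
Take two independent BRWs satisfying Assumption~\ref{A} and starting at distinct sites. The invasive one has step law $q$ and mean $\mi$. The other has step law $p$ and mean $\mn$, and we call it the \emph{free} BRW. The noninvasive process is obtained from the free BRW by deleting, with its descendants, every particle that shares its site with an invasive particle of the same generation. There is \emph{coexistence} if the invasive and noninvasive processes both survive with positive probability, simultaneously. This does not depend on the starting sites (Lemma~\ref{start}).

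Let $(X_n)$ be the random walk with step law $p$ from $o$. Since $q_{n+k}(xy)\ge q_n(x)q_k(y)$ and $|xy|\le|x|+|y|$, Fekete's lemma shows that the following limits exist and are infima:
\begin{gather*}
h(p,q)=\lim\tfrac1n\E[-\log q_n(X_n)],\qquad \sigma=\lim\PP(|X_n|=n)^{1/n},\\
\Lambda(\theta)=\lim\tfrac1n\log\E[q_n(X_n)^{-\theta}]\qquad(\theta\ge0).
\end{gather*}
The number $h(p)=h(p,p)$ is the Avez entropy. We will see that
\begin{equation}\label{hbound}
h(p,q)\ \ge\ \log\frac1{\rho(q)}+\frac{h(p)}2\ \ge\ \log\frac1{\rho(p)\rho(q)}.
\end{equation}

\begin{teo}\label{T2}
If $\mi\le e^{h(p,q)}$, there is coexistence for every $\mn>1$. If $\mi>e^{h(p,q)}$, there is no coexistence when $\mn$ is sufficiently close to $1$.
\end{teo}

\begin{rem}[Earlier work]
The condition in \cite[Theorem 1.2]{M} is $\mi\rho(q)<1$. Hutchcroft \cite{H} proved that two BRWs that do not survive strongly have only finitely many common sites, which gives $\mi\rho(q)\le1$. By \eqref{hbound}, our range is strictly larger on every nonamenable group. For $p=q$ the simple random walk on the free group of rank two with holding probability $1/2$, the bound rises from $1/\rho\approx1.072$ to $3^{1/4}\approx1.316$. On $\Z_2\wr\Z^3$ the earlier condition is empty, whereas $h(p)>0$ \cite{KV}.

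The value $e^{h(p)}$ also appears in recent work of Brieussel, Kaiser, Kl\"otzer and Sava-Huss \cite{BKKS}, as the threshold for the entropy of the empirical distribution of a single BRW.
\end{rem}

To treat a given $\mn$, put
\[
\Phi(m)=\inf_{\theta>0}\bigl(me^{\Lambda(\theta)}\bigr)^{1/\theta}.
\]
We say that $\Gamma$ has \emph{subexponential rapid decay} if there is $R(L)=e^{o(L)}$ such that $\|f*g\|_2\le R(L)\|f\|_2\|g\|_2$ whenever $f$ is supported in $B_L$. This holds for groups of subexponential growth, with $R(L)=|B_L|^{1/2}$. It also holds for groups with property RD, such as hyperbolic groups, mapping class groups and their direct products \cite{C}.

\begin{teo}\label{T3}\leavevmode
\begin{enumerate}
\item[(1)] If $\mn\sigma>1$, there is coexistence for every $\mi$.
\item[(2)] If $\mn\sigma<1$ and $\mi>\Phi(\mn)$, there is no coexistence.
\item[(3)] If $\mi<\Phi(\mn)$, there is coexistence provided that $\Lambda$ is differentiable on $(0,\infty)$, or that $p=q$ and $\Gamma$ has subexponential rapid decay.
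\item[(4)] The proviso in (3) cannot be dropped. For large $d$ there are $p=q$ on $(\Z_d\wr\Z)^2$ and means with $\mn\sigma<1$ and $\mi<\Phi(\mn)$ for which there is no coexistence.
\end{enumerate}
\end{teo}

\begin{rem}[R\'enyi entropies]
For $p=q$ and $0\le\alpha<1$ we have $\Lambda(1-\alpha)=(1-\alpha)h_\alpha$, where $h_\alpha$ is the asymptotic R\'enyi entropy of Golubeva, Pan and Tamuz \cite{GPT}. Our proof shows that, under subexponential rapid decay and for $\mn\sigma<1$, the critical value of $\mi$ is
\[
\inf_{0\le\alpha<1}\mn^{1/(1-\alpha)}e^{h_\alpha}.
\]
Other links between rapid decay and entropy are developed in \cite{ALSW}.
\end{rem}

The last theorem holds on every group.

\begin{teo}\label{T4}
Let $p=q$ and $\kappa=v/(2\log(1/\min_Sp))$. There is coexistence if $\mn>\mi^{1-\kappa}$. There is none if $\mn\sigma<1$ and $\mi>e^v\mn$. In particular, coexistence occurs for some means with $\mn<\min(\mi,1/\sigma)$ if and only if $\Gamma$ has exponential growth.
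\end{teo}

\begin{rem}[Hyperbolicity]
Thus two strongly surviving species can coexist on every infinite finitely generated group. For $p=q$, apart from the case $\mn\sigma\ge1$, the noninvasive species can afford the smaller mean exactly when $v>0$. It can afford every mean, against some invasive species, exactly when $h(p)>0$. Neither property depends on hyperbolicity. The statement in \cite[Remark 1.4]{M} that $\mi>\mn$ excludes coexistence on $\Z^d$ needs a restriction on $\mn$, by Theorem~\ref{T3}(1).
\end{rem}

\begin{rem}[What remains open]
Theorem~\ref{T2} includes its critical case, but we do not decide the boundary cases $\mn\sigma=1$ and $\mi=\Phi(\mn)$ in general. Nor do we have a formula for the critical curve when both alternatives in Theorem~\ref{T3}(3) fail.
\end{rem}

\section{Preliminaries}\label{S2}

Except in Section~\ref{S3}, Assumption~\ref{A} is in force and we write
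\[
a=\log\mi,\qquad b=\log\mn,\qquad b_*=\log(1/\sigma),\qquad \gamma=-\log\min_{s\in S}\min\{p(s),q(s)\}.
\]
Then $p_n,q_n\ge e^{-\gamma n}$ on $B_n$ and $v\le\log|S|\le\gamma$. Since $e^{-\gamma}\le\sigma\le1-p(o)$, also $0<b_*\le\gamma$. The free BRW starts at $o$, and $\T_n$ is its $n$th generation.

Shannon entropy is denoted by $H$ and relative entropy by $D(\cdot\|\cdot)$. For a finitely supported law $\nu$ and a function $\psi\ge0$, Jensen's inequality gives
\begin{equation}\label{gibbs}
H(\nu)+\sum_x\nu(x)\log\psi(x)\le\log\sum_x\psi(x).
\end{equation}
Taking $\nu=p_n$ and $\psi=q_n^2$ proves the first inequality in \eqref{hbound}. Its special case $q=p$ is Avez's inequality $h(p)\ge2\log(1/\rho(p))$, which gives the second.

\begin{lem}\label{start}
Coexistence does not depend on the distinct starting sites.
\end{lem}

\begin{proof}
Since $\mu_1>0$, with positive probability each species consists for a given time of one particle making prescribed steps. Only the position $g\ne o$ of the invasive particle relative to the other matters. It can be changed to $gs$, for $s\in S$ with $gs\neq o$. It can also be changed from $s$ to $s'$, for $s,s'\in S\setminus\{o\}$: the noninvasive particle steps by $s$ and the invasive one by $s'$. These moves connect $\Gamma\setminus\{o\}$.
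\end{proof}

For a sequence $(s_j)\in S^\N$ we write $x_n=s_1\cdots s_n$, and $[s_1,\dots,s_n]$ for its cylinders. The first half of the next proof is the second moment method on trees of Lyons \cite{L}.

\begin{lem}\label{escape}
Let $Q$ be a law on $S^\N$ and $M_n=Q[s_1,\dots,s_n]/\prod_{j\le n}p(s_j)$. There is coexistence if, with positive $Q$-probability,
\[
\limsup\tfrac1n\log M_n<b\qquad\text{and}\qquad\sum_{n\ge1}\mi^nq_{n-1}(x_n)<\infty .
\]
\end{lem}

\begin{proof}
Choose $b'<b$ and $K$ such that $Q(E)>0$, where $E$ is the closed set on which the series is at most $K$ and $M_n\le Ke^{b'n}$ for all $n$. Under $p^{\otimes\N}$, the variables
\[
M_n'=Q([s_1,\dots,s_n]\cap E)\Big/\prod_{j\le n}p(s_j)
\]
form a martingale with mean $Q(E)$, and $M_n'\le Ke^{b'n}$. Let $W_n=\mn^{-n}\sum_{u\in\T_n}M_n'(u)$, where $M'_n(u)$ is evaluated on the steps of the ancestors of $u$. Then $\E W_n=Q(E)$. Sorting pairs of particles by the generation $k$ of their last common ancestor gives
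\[
\E W_n^2\le C\sum_{k=0}^n\mn^{-k}\E[(M_k')^2]\le CK\sum_{k\ge0}e^{(b'-b)k}<\infty,
\]
with $C$ depending only on the offspring law. So $\inf_n\PP(W_n>0)>0$. By K\"onig's lemma and closedness of $E$, with positive probability the free BRW has an infinite line of descent with step sequence in $E$. Select the lexicographically first one.

Launch an independent invasive BRW from $o$ at time $1$. Given the free BRW, the expected number of meetings with the selected line is $\sum_n\mi^{n-1}q_{n-1}(x_n)<\infty$. On survival of the invasive BRW, take a time after the last meeting, the particle of the line at that time, and an invasive particle of that time with infinite progeny. There are countably many choices of these data. The branching property therefore gives coexistence from some pair of distinct sites, and Lemma~\ref{start} applies.
\end{proof}

\begin{cor}\label{blocks}
Let $(g_j)$ be a random sequence in $B_L$, let $Y_k=g_1\cdots g_k$, and let $\nu_k$ be the law of $(g_1,\dots,g_k)$. There is coexistence if, with positive probability,
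\[
\limsup\frac1{kL}\log\frac{\nu_k(g_1,\dots,g_k)}{\prod_{j\le k}p_L(g_j)}<b
\qquad\text{and}\qquad
\liminf\frac{-\log q_{kL}(Y_k)}{kL}>a.
\]
\end{cor}

\begin{proof}
Join consecutive points $Y_k$ by conditionally independent $p$-bridges of length $L$. For the resulting law $Q$, the ratio in the first condition is $M_{kL}$. If $kL\le n<(k+1)L$, then $M_n\le e^{\gamma L}M_{kL}$ and $q_{n-1}(x_n)\le e^{\gamma(L+1)}q_{(k+1)L}(Y_{k+1})$. Apply Lemma~\ref{escape}.
\end{proof}

In the other direction, let $\pi_t(y)$ be the probability that an invasive BRW started at $o$ occupies $y$ at time $t$.

\begin{lem}\label{pursuit}
Let $\mi\rho(q)>1$. Suppose that almost surely there are $c>0$ and $C<\infty$, depending on the free BRW, with the following property. For every $r\ge1$ there is $n\in[r,Cr]$ such that $\pi_{n-r}(y)\ge c$ for every position $y$ of a particle in $\T_n$. Then there is no coexistence.
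\end{lem}

\begin{proof}
Let $\eta_r$ be the number of invasive particles at $o$ at time $r$. We claim that, almost surely on invasive survival, $\eta_r\ge r^2$ for all large $r$.

Choose $L$ with $\mi^Lq_L(o)>1$. For an invasive particle at a site $z$, its descendants whose lines are at $z$ after $L,2L,\dots$ further steps form a supercritical Galton--Watson process, its \emph{colony}. The invasive population tends to infinity on survival, so almost surely some colony survives. By finite variance it then grows exponentially.

Consider the members of such a colony at the last of its observation times not exceeding $r-|z|$. For large $r$ there are at least $r^3$ of them. Each has a descendant at $o$ at time $r$ with probability bounded below uniformly in $r$, and these events are independent. Chernoff's bound and the Borel--Cantelli lemma, applied to each of the countably many possible colonies, prove the claim.

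Now condition on the free BRW. Coexistence requires that some position of $\T_n$ is free of invasive particles at time $n$. There are at most $|S|^{Cr}$ such positions. The probability that both species survive is thus at most
\[
\PP(\text{invasive survival},\ \eta_r<r^2)+|S|^{Cr}(1-c)^{r^2},
\]
which tends to $0$ as $r\to\infty$.
\end{proof}

We bound $\pi_t$ by a standard estimate. Let $(Z_j)$ be a branching process in a varying environment with $Z_0=1$. If its offspring variables satisfy $\E[\xi_j(\xi_j-1)]\le C(\E\xi_j)^2$ with $C\ge1$, then sorting pairs by their last common ancestor gives
\begin{equation}\label{bpve}
\frac1{\PP(Z_k>0)}\le\frac{\E Z_k^2}{(\E Z_k)^2}\le C\sum_{j=0}^k\frac1{\E Z_j}.
\end{equation}

The next lemma says that moving at almost full speed costs at least $b_*$.

\begin{lem}\label{speed}
For $b'<b_*$ there is $t_0<1$ such that, for all large $n$, every law $\nu$ on $B_n$ with $D(\nu\|p_n)\le b'n$ satisfies $\sum_g\nu(g)|g|\le t_0n$.
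\end{lem}

\begin{proof}
Fix $b''\in(b',b_*)$ with $b''>0$. Choose $L$, and then $\lambda>0$, so large that $\E e^{\lambda(|X_L|-L)}\le e^{-b''L}$. These expectations are submultiplicative and at most $1$, so $\E e^{\lambda(|X_n|-n)}\le e^{-b''(n-L)}$ for all $n$. Now \eqref{gibbs} with $\psi(g)=p_n(g)e^{\lambda(|g|-n)}$ gives
\[
\lambda\sum_g\nu(g)(|g|-n)\le b'n-b''(n-L).\qedhere
\]
\end{proof}

Finally, we quote the subadditive variational principle on the full shift. Write $\mathsf h(Q)$ for the entropy rate of a shift-invariant law $Q$ on $S^\N$.

\begin{teo}[Cao, Feng and Huang \cite{CFH}]\label{VP}
Let $\phi\ge0$ be a function on finite words over $S$ with $\phi(ww')\le\phi(w)\phi(w')$. Suppose that $\mathcal P=\lim\frac1n\log\sum\phi(s_1,\dots,s_n)$ is finite, the sum being over all words of length $n$. Then
\[
\mathcal P=\sup_Q\Bigl\{\mathsf h(Q)+\lim\frac1n\int\log\phi(s_1,\dots,s_n)\,dQ\Bigr\},
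\]
where $Q$ ranges over shift-invariant laws.
\end{teo}

Both terms in the braces are affine and upper semicontinuous in $Q$. Hence some ergodic law attains the supremum, and we call it an \emph{equilibrium state} of $\phi$.

\section{Truncated BRW---proof of Theorem~\ref{T1}}\label{S3}

\subsection{Reduction to blocks}
The occupation numbers of $\BRW_N$ are monotone. In particular, $\BRW_N$ stochastically dominates any process obtained from the BRW by deletions that do not look into the future and leave at most $N$ particles per site.

Delete all but the first $d$ children of each particle, and all children whose step is outside a large finite set. We may thus assume that $m\in(1,\infty)$, that there are at most $d$ children, and that $q$ is irreducible with finite support. In this section balls refer to the generating set $\operatorname{supp}q\cup(\operatorname{supp}q)^{-1}$.

We will make further deletions only at times $kL$. If these leave at most $M$ particles per site, then no site ever carries more than $Md^L|B_L|$ particles. So it suffices to make such a process survive for some $M$ and $L$.

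We use the following dichotomy, due to Gromov and Varopoulos; see \cite[Chapters VI and VII]{VSC} and \cite[Sections 3 and 14]{W}. Either $\Gamma$ has a subgroup of finite index isomorphic to $\Z$ or $\Z^2$, or it has at least cubic growth. In the latter case every irreducible finitely supported walk, symmetric or not, satisfies $\sup_xq_n(x)=O(n^{-3/2})$. (A periodic walk is reduced to a lazy one by passing to a convolution power on a subgroup of finite index.)

\subsection{Control of collisions}
Suppose that $\Gamma$ has at least cubic growth, so that $c_n=\|q_n\|_2^2$ is summable. We take $M=1$ and count oriented paths, as in \cite{CD}.

For each $j\ge0$ and $x\in\Gamma$, run an independent BRW from $x$ for $L$ generations. Let $\xi_{j,x}(y)$ be its final number of particles at $y$. Use it for the particle retained at $x$ at time $jL$. The process is alive at time $kL$ exactly when
\[
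W_k=m^{-kL}\sum_{x_1,\dots,x_k}\ \prod_{j=0}^{k-1}\xi_{j,x_j}(x_{j+1})\qquad(x_0=o)
\]
is positive. We have $\E W_k=1$.

Expand $\E W_k^2$ as a sum over pairs of sequences $(x_j),(y_j)$. When $x_j\ne y_j$, the next pair of increments has weight $q_L\otimes q_L$. When $x_j=y_j$, it has weight $\psi(x,y)=m^{-2L}\E[\xi_{0,o}(x)\xi_{0,o}(y)]$. Cut the pair of sequences at its coincidences. The total weight of the possible pieces between consecutive coincidences is at most
\[
\lambda=\sum_{i\ge0}\ \sum_{x,y,z}\psi(x,y)\,q_{iL}(x^{-1}z)\,q_{iL}(y^{-1}z).
\]
The last piece has total weight at most $\E W_1^2$. Thus $\E W_k^2\le\E W_1^2/(1-\lambda)$ if $\lambda<1$.

Let $\beta=m^{-2}\sum_kk(k-1)\mu_k$. The expected number of ordered pairs in generation $L$ with last common ancestor in generation $j<L$ is $\beta m^{2L-j}$. Therefore
\[
\lambda=\sum_{i\ge0}\Bigl(m^{-L}c_{iL}+\beta\sum_{j<L}m^{-j}c_{(i+1)L-j}\Bigr)
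\le\max(1,\beta)\sum_{j=0}^Lm^{-j}\sum_{n\ge L-j}c_n .
\]
This tends to $0$ as $L\to\infty$, by dominated convergence. For large $L$ we get $\inf_k\PP(W_k>0)>0$, which proves survival.

\subsection{Groups of slow growth}
Now let $A\cong\Z$ or $\Z^2$ have finite index in $\Gamma$. We compare with oriented percolation, as in \cite{BZ,Z}.

By irreducibility there are $u\in A\setminus\{o\}$ and $l$ with $q_l(u)>0$ and $q_l(o)>0$. Since $|B_n|=O(n^2)$, some site has $q_n$-mass at least $cn^{-2}$. Append a path of bounded length that leads from this site into $A$, followed by $l$ more steps. This gives $z\in A$ and $L=n+O(1)$ with $q_L(z),q_L(zu)\ge c'n^{-2}$. For large $n$, both $m^Lq_L(z)$ and $m^Lq_L(zu)$ exceed $1$.

Associate with $(i,j)\in\{0,1,\dots\}^2$ the site $z^i(zu)^j$ at time $(i+j)L$. These space-time points are distinct because $u$ has infinite order. At each of them launch $M$ independent BRWs for $L$ generations. Call $(i,j)$ open if they put at least $M$ particles on each of the sites associated with $(i+1,j)$ and $(i,j+1)$.

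These events are independent, and by the law of large numbers their probability tends to $1$ as $M\to\infty$. For large $M$ there is an infinite oriented open path from $(0,0)$ with positive probability. Retaining $M$ particles at each point reached by an open path, and no others, gives survival from $M$ particles at one site. As $m^Lq_L(z)>1$, a single particle reaches such a configuration with positive probability when $N$ is large. \qed

\section{Competing BRWs---proof of Theorem~\ref{T2}}\label{S4}

\subsection{Speeding up the noninvasive walk}
Let $0<a\le h(p,q)$. Then
\begin{equation}\label{strict}
h(p,q)>\log(1/\rho(q)).
\end{equation}
Indeed, the right side is zero if $\Gamma$ is amenable, and otherwise \eqref{hbound} applies with $\rho(p)<1$.

Write $p=\lambda p'+(1-\lambda)\delta_o$, with $\lambda<1$ so close to $1$ that $p'$ is a law with support $S$ and $D(p'\|p)<b$. We may realize $X_n$ as $X'_N$, where $X'$ is a $p'$-walk and $N$ is an independent binomial variable with parameters $n,\lambda$. Since $q_n(X'_N)\ge q_N(X'_N)\,q_{n-N}(o)$, taking logarithms, expectations and limits yields
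\[
h(p,q)\le\lambda h(p',q)+(1-\lambda)\log(1/\rho(q)).
\]
By \eqref{strict}, $h(p',q)>h(p,q)\ge a$.

Apply Corollary~\ref{blocks} with $L=1$ to independent steps of law $p'$. Its first limit is $D(p'\|p)<b$ by the law of large numbers. Its second is $h(p',q)>a$ by Kingman's subadditive ergodic theorem. So there is coexistence.

\subsection{Control of all lines of descent}
We next prove Theorem~\ref{T3}(2). Thus suppose that $b<b_*$ and that
\begin{equation}\label{line}
b+\Lambda(\theta)<\theta a\qquad\text{for some }\theta>0.
\end{equation}
As $q_n\le\rho(q)^n$, we have $\Lambda(\theta)\ge\theta\log(1/\rho(q))$. Hence $\mi\rho(q)>1$.

For $g\in B_L$ put $G(g)=\log(\mi^Lq_L(g))$, and call $g$ \emph{short} if $|g|<L$. Choose $L\geq2$, and then $\lambda>0$, so large that
\[
\mn^L\,\E e^{-\theta G(X_L)}<1\qquad\text{and}\qquad\mn^L\,\E e^{-\lambda\mathbf 1\{X_L\text{ is short}\}}<1.
\]
For $u\in\T_{kL}$, let $g_1,\dots,g_k$ be the increments of its line over successive blocks of $L$ steps. Let $U(u)=\sum_jG(g_j)$, and let $V(u)$ count the short increments. For small $\eps>0$, the sum
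\[
\sum_{k\ge0}\ \sum_{u\in\T_{kL}}\bigl(e^{\theta(\eps k-U(u))}+e^{\lambda(\eps k-V(u))}\bigr)
\]
has finite expectation. So almost surely there is $K\geq0$ with
\begin{equation}\label{good}
U(u)\ge\eps k-K,\quad V(u)\ge\eps k-K\qquad\text{for all }k\text{ and }u\in\T_{kL}.
\end{equation}

A short increment can be made in $L-1$ steps. Choose $C_0>0$ such that $\log(\mi^{L-1}q_{L-1}(g))\ge G(g)-C_0$ for all short $g$, and fix an integer $J\ge2C_0/\eps$. Given $r\geq1$, put $k=\lceil(Jr+K)/\eps\rceil$ and $n=kL$.

Let $u\in\T_n$ have position $y$. By \eqref{good} it has at least $Jr$ short increments. Set $t_j=L-1$ for its $J$th, $2J$th, \dots, $rJ$th short increments, and $t_j=L$ for all others. Then $\sum_jt_j=n-r$.

In an invasive BRW from $o$, let $Z_j$ count the particles at time $t_1+\dots+t_j$ whose line is at $g_1\cdots g_i$ at time $t_1+\dots+t_i$ for every $i\le j$. This is a branching process in a varying environment, with offspring laws from a fixed finite list. At most $j/J$ of its first $j$ blocks are shortened. So \eqref{good}, applied to the ancestors of $u$, gives
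\[
\log\E Z_j\ge\eps j-K-C_0j/J\ge\eps j/2-K.
\]
By \eqref{bpve}, $\pi_{n-r}(y)\ge\PP(Z_k>0)\ge c>0$, with $c$ independent of $r$ and $u$. Lemma~\ref{pursuit} excludes coexistence. This proves Theorem~\ref{T3}(2).

Finally, let $a>h(p,q)$. Choose $L$ with $\E[-\log q_L(X_L)]<aL$. The function $\frac1L\log\E[q_L(X_L)^{-\theta}]$ bounds $\Lambda(\theta)$ from above, vanishes at $0$, and has derivative less than $a$ there. Hence $\Lambda(\theta)<\theta a$ for some $\theta>0$. All small $b>0$ then satisfy \eqref{line} and $b<b_*$. This completes the proof of Theorem~\ref{T2}. \qed

\section{The phase diagram---proofs of Theorems~\ref{T3} and~\ref{T4}}\label{S5}

\subsection{Equilibrium states}
For an ergodic law $Q$ on $S^\N$, the theorems of Shannon--McMillan--Breiman and Birkhoff show that, in the notation of Lemma~\ref{escape},
\[
\frac1n\log M_n\longrightarrow b(Q):=-\mathsf h(Q)-\int\log p(s_1)\,dQ\qquad Q\text{-almost surely}.
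\]

For Theorem~\ref{T3}(1), apply Theorem~\ref{VP} to $\phi=\mathbf 1\{|x_n|=n\}\prod_jp(s_j)$, for which $\mathcal P=-b_*$. An equilibrium state $Q$ is carried by geodesic paths and has $b(Q)=b_*$. Along such paths $q_{n-1}(x_n)=0$. So Lemma~\ref{escape} gives coexistence whenever $b>b_*$.

Next take $\phi=q_n(x_n)^{-\theta}\prod_jp(s_j)$ with $\theta>0$, so that $\mathcal P=\Lambda(\theta)$. For an equilibrium state $Q$, put $b_\theta=b(Q)$. Let $a_\theta\le\gamma$ be the almost sure limit of $-\frac1n\log q_n(x_n)$, which exists and is constant by Kingman's theorem. Theorem~\ref{VP} gives
\[
\theta'a_\theta-b_\theta\le\Lambda(\theta')\quad\text{for all }\theta'>0,\qquad\text{with equality at }\theta'=\theta.
\]
By Corollary~\ref{blocks}, there is coexistence whenever $a<a_\theta$ and $b>b_\theta$.

Suppose that the convex function $\Lambda$ is differentiable on $(0,\infty)$. Then $a_\theta=\Lambda'(\theta)$, and this is continuous in $\theta$. Let $a<a'<\log\Phi(\mn)$. We have
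\[
\lim_{\theta\to\infty}\Lambda'(\theta)=\lim_{\theta\to\infty}\Lambda(\theta)/\theta\ge\log\Phi(\mn)>a'.
\]
If $\Lambda'(\theta)=a'$ for some $\theta$, then $b_\theta=\theta a'-\Lambda(\theta)<b$ by the definition of $\Phi$. Otherwise $a_\theta>a'$ for every $\theta$, and $b_\theta\le\gamma\theta<b$ for small $\theta$. This proves the first case of Theorem~\ref{T3}(3).

\subsection{Slowing down geodesics}
We prove Theorem~\ref{T4}, so $p=q$, $\rho=\rho(p)$ and $\kappa=v/(2\gamma)\le1/2$. The negative statement is \eqref{line} with $\theta=1$, since $\Lambda(1)=v$.

For the positive statement, fix $b'$ with $(1-\kappa)a<b'<b$. By Theorem~\ref{T3}(1) we may assume $b'<b_*$. Then $a<2\gamma$, so $\kappa a\le v$ and
\begin{equation}\label{bv}
b'+v>a.
\end{equation}
By Theorem~\ref{T2} and \eqref{hbound} we may also assume $a>2\log(1/\rho)$.

Order $S$, and call a word \emph{minimal} if it is lexicographically first among the shortest words representing its product. Subwords of minimal words are minimal, and each element has exactly one minimal word. Theorem~\ref{VP}, applied to the indicator of minimal words, gives an ergodic law $Q$ with $\mathsf h(Q)=v$ whose finite words are almost surely minimal. Under $Q$, we have $|x_l|=l$ and $H(x_l)=H(s_1,\dots,s_l)\ge lv$.

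The function $c(l,L)=\E_Q[-\log p_L(x_l)]$, for $0\le l\le L$, is jointly subadditive. Thus for rational $t\in[0,1]$ the limit
\[
F(t)=\lim c(tL,L)/L
\]
exists along those $L$ for which $tL$ is an integer. The function $F$ is convex and bounded, hence locally Lipschitz on $(0,1)\cap\mathbb Q$. From $p_L(x_l)\ge e^{-\gamma l}p_{L-l}(o)$ we get
\begin{equation}\label{Fbound}
F(t)\le\gamma t+\log(1/\rho).
\end{equation}
In particular $F(t)<a$ for small $t$.

On the other hand, the law of $x_{tL}$ has relative entropy at most $L(F(t)-tv+o(1))$ with respect to $p_L$. Lemma~\ref{speed} therefore gives $F(t)-tv\ge b'$ for $t>t_0$. By \eqref{bv}, $F(t)>a$ for $t$ near $1$.

Hence there is a rational $t\in(0,1)$ with $a<F(t)<a+b-b'$. By \eqref{Fbound}, $\gamma t\ge a/2$, so $tv\ge\kappa a$ and $F(t)-tv<b$. Fix $L$ such that $l=tL$ is an integer and $c(l,L)/L-tv<b$. We check the two conditions of Corollary~\ref{blocks} for $g_j=x_{(j-1)l}^{-1}x_{jl}$.

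The increments $g_1,\dots,g_k$ determine $s_1,\dots,s_{kl}$. Thus $\frac1{kL}\log\nu_k(g_1,\dots,g_k)\to-tv$ almost surely. The averages $-\frac1{kL}\sum_{j\le k}\log p_L(g_j)$ converge to a limit of mean $c(l,L)/L$, which is at most its mean with positive probability. So the first condition holds with positive probability.

By Kingman's theorem, $f=\lim_k-\frac1{kL}\log p_{kL}(x_{kl})$ exists almost surely and has mean $F(t)$. Let $T$ be the shift. Splitting off the first letter and the last $l-1$ letters shows that
\[
p_{(k+1)L}(x_{(k+1)l})\ge e^{-\gamma L}p_{kL}(x_{kl}\circ T).
\]
So $f\le f\circ T$. As both sides have the same law, $f$ is invariant, and by ergodicity $f=F(t)>a$ almost surely. This is the second condition, and Theorem~\ref{T4} follows. \qed

\subsection{Rapid decay}
We prove the second case of Theorem~\ref{T3}(3). Put
\[
\Psi(b)=\inf_{0<\theta\le1}\frac{b+\Lambda(\theta)}\theta\ \ge\ \log\Phi(e^b).
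\]
We show coexistence for $a<\Psi(b)$. If $v=0$, then $\Psi(b)\le b$ and Theorem~\ref{T4} applies. So let $v>0$. The function $\Psi$ is concave, hence continuous, on $(0,\infty)$. Choose $b'\in(0,b)$ with $a<\Psi(b')$. As before, we may assume $b'<b_*$.

Let $Z_L(\alpha)=\sum_{g\in B_L}p_L(g)^\alpha$. For $\alpha\in[0,1]$, the relative entropy of the law $p_L^\alpha/Z_L(\alpha)$ on $B_L$ with respect to $p_L$ is continuous in $\alpha$ and vanishes at $1$. Let $\alpha=\alpha_L<1$ be the least value for which it is at most $b'L$, and call the corresponding law $\nu$. With $A=-\sum_g\nu(g)\log p_L(g)$, we have
\begin{equation}\label{tilt}
H(\nu)=\alpha A+\log Z_L(\alpha),\qquad D(\nu\|p_L)=(1-\alpha)A-\log Z_L(\alpha).
\end{equation}

First, $\alpha_L$ stays away from $0$. Indeed, $H(\nu)\ge\log Z_L(\alpha)\ge(v-\alpha\gamma)L$. Conditioning on the word length and using Lemma~\ref{speed} gives
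\[
H(\nu)\le\log(L+1)+\sum_g\nu(g)\log|B_{|g|}|\le t_0vL+o(L).
\]
Thus $\liminf\alpha_L\ge(1-t_0)v/\gamma>0$. For large $L$, minimality of $\alpha$ now forces $D(\nu\|p_L)=b'L$. Since $\log Z_L(\alpha)\ge L\Lambda(1-\alpha)$, \eqref{tilt} yields $A\ge L\Psi(b')$.

Let $g_1,g_2,\dots$ be independent with law $\nu$, and $Y_k=g_1\cdots g_k$. We claim that, uniformly in $k$,
\begin{equation}\label{RD}
H(Y_k)\ge k\bigl(H(\nu)-o(L)\bigr).
\end{equation}
The level $J(g)=\lfloor-\log\nu(g)\rfloor$ takes $O(L)$ values on $B_L$, because $\nu\ge e^{-2\gamma L}$ there. Let $w_j$ be the mass of level $j$ and $\nu^{(j)}$ the law $\nu$ conditioned on it. Every $g$ of level $j$ satisfies
\[
\|\nu^{(j)}\|_2^2\le\max\nu^{(j)}\le e\,\nu(g)/w_j.
\]
Condition on the levels $J_i=J(g_i)$. Using $H(\cdot)\ge-\log\|\cdot\|_2^2$ and then rapid decay, we get
\begin{align*}
H(Y_k)&\ge\E\bigl[-\log\|\nu^{(J_1)}*\dots*\nu^{(J_k)}\|_2^2\bigr]
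\ge k\,\E\bigl[-\log\bigl(R(L)^2\|\nu^{(J_1)}\|_2^2\bigr)\bigr]\\
&\ge k\bigl(H(\nu)-H(J_1)-1-2\log R(L)\bigr).
\end{align*}
As $H(J_1)=O(\log L)$, this proves \eqref{RD}.

Apply \eqref{gibbs} with $\psi=p_{kL}^\alpha$, and use $Z_{kL}(\alpha)\le Z_L(\alpha)^k$, \eqref{RD} and \eqref{tilt}:
\[
\alpha\,\E[-\log p_{kL}(Y_k)]\ge H(Y_k)-k\log Z_L(\alpha)\ge k(\alpha A-o(L)).
\]
Since $\alpha$ is bounded below, Kingman's theorem shows that the second limit in Corollary~\ref{blocks} is at least $\Psi(b')-o(1)$. This exceeds $a$ for large $L$. The first limit is $D(\nu\|p_L)/L=b'<b$. So there is coexistence. \qed

\subsection{A counterexample}
It remains to prove Theorem~\ref{T3}(4). The example has two ways of producing entropy which partly cancel when they are combined.

View $(\Z_d\wr\Z)^2$ as two lamplighters on two copies of $\Z$, with lamps in $\Z_d$ on the edges. A step of $p=q$ chooses a \emph{move} $z\in\{-8,\dots,8\}^2$, displaces the lamplighters by its two coordinates, and resamples uniformly the lamps on all edges crossed. The probabilities of the moves are as follows.
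\begin{itemize}
\item Each of the two \emph{long} moves $\pm(2,-2)$ has probability $\eps=4^{-16}$.
\item The moves $0$ and $\pm(1,1)$ have equal probabilities, at least $1/4$ each.
\item Every other move is \emph{rare} and has probability $\delta\le\eps$.
\end{itemize}
This law satisfies Assumption~\ref{A}. Take $\mn=4^4$ and $\mi=d^{2.2}$. We choose $\delta$ small, and then $d$ large. In particular $\mi\rho\ge\mi/4>1$.

\emph{The bound $\mi<\Phi(\mn)$.} Given the moves, the lamps on crossed edges are independent and uniform. Hence $p_n(x)\le d^{-2n}$ if the lamplighters of $x$ are at $(n,n)$, and $p_n(x)\le d^{-4n}$ if they are at $(2n,-2n)$. It follows that
\[
\Lambda(\theta)\ge2\theta\log d-\log4\qquad\text{and}\qquad\Lambda(\theta)\ge4\theta\log d-16\log4 .
\]
Averaging with weights $4/5$ and $1/5$ gives $\Lambda(\theta)\ge2.4\,\theta\log d-b$. Thus $\Phi(\mn)\ge d^{2.4}>\mi$.

\emph{The bound $\mn\sigma<1$.} Four consecutive moves, none of them rare, can be replaced by three moves with the same endpoint and the same crossed edges. Move both lamplighters to their minima, then to their maxima, then to the endpoint. We call this a \emph{shortcut}. It shows that $\sigma^4\le\PP(|X_4|=4)\le4\cdot17^2\delta$. So $\mn\sigma<1$ for small $\delta$.

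\emph{The edges crossed.} Let $\ell(u)$ and $\ell'(u)$ count the long and the rare moves in the line of $u\in\T_n$. Then
\[
\E\sum_{u\in\T_n}\eps^{\,n/3-\ell(u)}\le(3\mn\eps^{1/3})^n,\qquad
\E\sum_{u\in\T_n}\delta^{\,n/1000-\ell'(u)}\le(290\,\mn\delta^{1/1000})^n.
\]
Both bounds are summable when $\delta$ is small. So almost surely there is $K\geq0$ with $\ell(u)\le n/3+K$ and $\ell'(u)\le n/1000+K$ for all $n$ and $u\in\T_n$.

Let $R(u)$ be the total number of edges crossed by the two lamplighters along the line of $u$. Each range is a signed displacement over a time interval. So for suitable intervals $I,I'$ and signs, the moves $z_j=(z_{j,1},z_{j,2})$ satisfy
\[
R(u)=\pm\sum_{j\in I}z_{j,1}\pm\sum_{j\in I'}z_{j,2}.
\]
A rare move contributes at most $16$. If the signs agree, every other move contributes at most $2$. If they differ, a long move contributes at most $4$, and the moves $0,\pm(1,1)$ at most $1$. In both cases
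\begin{equation}\label{range}
R(u)\le\max\{2n,\ n+3\ell(u)\}+16\ell'(u)\le2.02\,n+19K.
\end{equation}

\emph{The pursuit.} Given $r\geq1$, put $n=4\lceil20r+2K\rceil$, and let $u\in\T_n$ have position $y$. Cut its moves into blocks of four. At least $10r$ blocks contain no rare move. Apply a shortcut to the $10$th, $20$th, \dots, $10r$th of these. We obtain a sequence of $n-r$ moves with the same endpoint and the same crossed edges.

The first $j$ new moves cross only edges crossed by the first $\frac{40}{39}j+4$ old moves. By \eqref{range}, they cross at most $2.1j+K'$ edges, where $K'=19K+9$.

In an invasive BRW from $o$, retain a child in generation $j$ if it makes the $j$th new move and sets to its value in $y$ every lamp whose edge the new sequence crosses for the last time at that move. If there are $l_j$ such lamps, this has probability at least $\delta d^{-l_j}$, independently of the past. The numbers $Z_j$ of retained particles form a branching process in a varying environment, whose offspring laws are thinnings of the invasive one. Since $l_1+\dots+l_j\le2.1j+K'$,
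\[
\E Z_j\ge(\mi\delta)^jd^{-2.1j-K'}=(\delta d^{0.1})^jd^{-K'}.
\]
Take $d$ with $\delta d^{0.1}\ge2$. Every particle retained at time $n-r$ is at $y$. So \eqref{bpve} gives $\pi_{n-r}(y)\ge c>0$, uniformly in $r$ and $u$. By Lemma~\ref{pursuit} there is no coexistence. \qed

\begin{thebibliography}{99}\small

\bibitem{ALSW} B. Anderson-Sackaney, T. de Laat, E. Samei and M. Wiersma (2024). Entropies and Poisson boundaries of random walks on groups with rapid decay. arXiv:2410.19689.

\bibitem{B} I. Benjamini (2002). Survival of the weak in hyperbolic spaces, a remark on competition and geometry. \emph{Proc. Amer. Math. Soc.} \textbf{130} 723--726.

\bibitem{BZ} D. Bertacchi and F. Zucca (2009). Approximating critical parameters of branching random walks. \emph{J. Appl. Probab.} \textbf{46} 463--478.

\bibitem{BKKS} J. Brieussel, R. Kaiser, M. Kl\"otzer and E. Sava-Huss (2026). Phase transition for the asymptotic entropy of branching random walks on groups. arXiv:2607.20097.

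\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang (2008). The thermodynamic formalism for sub-additive potentials. \emph{Discrete Contin. Dyn. Syst.} \textbf{20} 639--657.

\bibitem{C} I. Chatterji (2017). Introduction to the rapid decay property. \emph{Contemp. Math.} \textbf{691} 53--72.

\bibitem{CD} J. T. Cox and R. Durrett (1983). Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{93} 151--162.

\bibitem{DV} M. Deijfen and T. Vilkas (2022). Competition on $\Z^d$ driven by branching random walk. arXiv:2203.14166.

\bibitem{GJ} P. P. Ghosh and B. Jahnel (2025). Coexistence for competing branching random walks with identical asymptotic shape on $\Z^d$. arXiv:2512.09153.

\bibitem{GPT} K. Golubeva, M. Pan and O. Tamuz (2023). Asymptotic R\'enyi entropies of random walks on groups. arXiv:2307.15827.

\bibitem{H} T. Hutchcroft (2020). Non-intersection of transient branching random walks. \emph{Probab. Theory Related Fields} \textbf{178} 1--23.

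\bibitem{KV} V. A. Kaimanovich and A. M. Vershik (1983). Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} \textbf{11} 457--490.

\bibitem{L} R. Lyons (1992). Random walks, capacity and percolation on trees. \emph{Ann. Probab.} \textbf{20} 2043--2088.

\bibitem{M} S. M\"uller (2015). Interacting growth processes and invariant percolation. \emph{Ann. Appl. Probab.} \textbf{25} 268--286.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon (1992). \emph{Analysis and Geometry on Groups}. Cambridge Univ. Press.

\bibitem{W} W. Woess (2000). \emph{Random Walks on Infinite Graphs and Groups}. Cambridge Univ. Press.

\bibitem{Z} F. Zucca (2011). Survival, extinction and approximation of discrete-time branching random walks. \emph{J. Stat. Phys.} \textbf{142} 726--753.

\end{thebibliography}
\end{document}
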